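# Large-order behaviour of QCD predictions for Higgs boson decay into bottom quarks beyond the large-$\beta_0$ approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-order behaviour of the series for $\Gamma(H\to\bar bb)$ is derived in full massless QCD, within the standard operator description of ultraviolet renormalons. For five flavours the coefficients grow as $(-\beta_0)^n\,\Gamma(n+0.972)$, while the large-$\beta_0$ approximation gives $\Gamma(n)$. Their limiting ratio to the non-singlet coefficients for $e^+e^-$ annihilation is obtained in closed form and equals 1.002, against 3 in that approximation. The $\pi^2$ terms from analytical continuation cancel the Euclidean coefficients up to a fraction $1.587/n$. The leading divergence does not cancel against that of the gluonic channel. The overall normalization is calculated to leading order in $1/\beta_0$ only.

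## 1. Introduction

The decay $H\to\bar bb$ has the largest branching ratio of the Higgs boson, so its uncertainty enters all the others. The massless QCD corrections to $\Gamma_{H\bar bb}=\Gamma(H\to\bar bb)$ are known through order $\alpha_s^4$ [1, 2]. The $b$-mass effects have recently been brought to the same order [3].

Kataev and Kim [4] analyzed the uncertainties of the massless series. They observed that at third and fourth order the $\pi^2$ terms from analytical continuation nearly cancel the Euclidean contributions. They regarded the effect of resumming these terms as an additional uncertainty, and asked whether such uncertainties survive in branching ratios. These issues depend on the orders that have not been calculated.

The all-order information used so far for this purpose comes from the large-$\beta_0$ limit [5, 6]. Estimates in QCD itself rely on Borel models [7] and Padé approximants [8, 9]. To our knowledge, the singularity that controls the true growth of the series, the first ultraviolet (UV) renormalon, has not been determined for this channel in QCD.

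The method we use is due to Parisi [10], who related UV renormalons to dimension-six operators. Vainshtein and Zakharov [11] found that four-fermion operators, generated by two renormalon chains, dominate in QED. Beneke and Smirnov [12] developed this in the $1/n_f$ expansion. Peris and de Rafael [13] found the same two-chain dominance in QCD, including the scalar and pseudoscalar channels. The closest work is that of Beneke, Braun and Kivel [14]. They obtained the QCD exponents for vector and axial currents and for deep-inelastic sum rules, and noted that ratios of normalizations are calculable.

Here we treat the scalar current, which brings in a running mass and chirality-flipping operators. We find the three leading terms of the asymptotics of $\Gamma_{H\bar bb}$ and their exact normalization relative to $e^+e^-$ annihilation. We then apply the result to the $\pi^2$ terms and to the ratio with the gluonic channel.

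## 2. QCD expressions for $\Gamma_{H\bar bb}$ at large orders

### 2.1 Basic results in terms of the running $b$-quark mass

We work in the $\overline{\rm MS}$ scheme with $n_f$ massless flavours and $a=\alpha_s/\pi$. A dot denotes $d/d\ln\mu^2$, so that

$$\dot a=-\beta_0a^2-\beta_1a^3-\dots,\qquad \dot{\overline m}_b=-a\,\overline m_b+\dots$$

For $n_f=5$,

$$\beta_0=\frac{23}{12},\qquad \delta\equiv\frac{\beta_1}{\beta_0^2}=\frac{348}{529},\qquad \nu\equiv\frac{2}{\beta_0}=\frac{24}{23}.$$

The width is

$$\Gamma_{H\bar bb}=\frac{3\sqrt2}{8\pi}G_FM_H\,\overline m_b^2(M_H)\,R_S,\qquad R_S=1+\sum_{n\ge1}r_n\,a^n(M_H). \tag{2.1}$$

It is proportional to the imaginary part of the correlator $\Pi(Q^2)$ of two currents $\overline m_b\bar bb$. The Euclidean coefficients $d_n$ are defined by

$$Q^2\frac{d}{dQ^2}\frac{\Pi}{Q^2}=\frac{3}{8\pi^2}\,\overline m_b^2(Q)\,D_S,\qquad D_S=1+\sum_{n\ge1}d_n\,a^n(Q). \tag{2.2}$$

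The $\pi^2$ term of order $n$ is $r_n-d_n$. The known values are [1]

$$r_{1,\dots,4}=5.667,\ 29.15,\ 41.76,\ -825.7,\qquad d_{1,\dots,4}=5.667,\ 42.03,\ 353.2,\ 3512.$$

We also need the normalized spectral function $R_V=1+\sum r_n^Va^n$ of a non-singlet vector current. In the large-$\beta_0$ limit [5, 15], as $n\to\infty$,

$$r_n\simeq\tfrac43e^{-5/3}(-\beta_0)^{n-1}(n-1)!\,,\qquad r_n^V\simeq\tfrac49e^{-5/3}(-\beta_0)^{n-1}(n-1)!\,. \tag{2.3}$$

### 2.2 The operator description of the first UV renormalon

The Borel transform of $F=\sum f_na^n$ is $\sum f_nu^{n-1}/(\beta_0^n(n-1)!)$, and the first UV renormalon lies at $u=-1$. Put $x=-\beta_0a$ and take $x>0$, so that this point lies on the path of the Borel integral. Let $\Delta F$ be the resulting imaginary part divided by $\pi$. The standard correspondence is [14, 16]

$$\Delta F=e^{-1/x}x^{-p}\quad\Longleftrightarrow\quad f_n\simeq(-\beta_0)^n\,\Gamma(n+p). \tag{2.4}$$

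The Borel transform then behaves as $(1+u)^{-1-p}$. Since $\dot x=x^2-\delta x^3+\dots$, the combination

$$E=\mu^{-2}e^{-1/x}x^{\delta}$$

is renormalization group (RG) invariant, up to a factor $1+O(x)$.

We make the same two assumptions as Ref. [14].

**(A)** For any Green function, $\Delta$ equals one insertion of a Lagrangian $\Delta\mathcal L$ made of local dimension-six operators, which may contain the external sources. Their coefficients are proportional to $E$ and are the same for all Green functions. The $\overline{\rm MS}$ RG functions have no singularity at $u=-1$, so $\Delta\mathcal L$ is independent of $\mu$.

**(B)** The spectral functions have no other Borel singularity in $|u|\le1$. This reflects the absence of a gauge-invariant operator of dimension two.

These assumptions are standard in renormalon theory, but they have not been proved in QCD. All results below are derived from them.

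### 2.3 Operators without sources

Chiral symmetry and the equations of motion leave five terms $C_i\mathcal O_i$, with

$$\mathcal O_1=(\bar\psi\gamma_\mu\psi)^2,\quad \mathcal O_2=(\bar\psi\gamma_\mu\gamma_5\psi)^2,\quad \mathcal O_3=(\bar\psi\gamma_\mu T^a\psi)^2,\quad \mathcal O_4=(\bar\psi\gamma_\mu\gamma_5T^a\psi)^2,$$

and $\mathcal O_5=g^{-1}f^{abc}G^a_{\mu\nu}G^{b\,\nu}{}_{\rho}G^{c\,\rho\mu}$. Each bilinear is summed over flavours. At one loop $\mathcal O_5$ does not mix with the other operators, and for three colours [14]

$$\dot C_j=\frac a8\sum_{i=1}^4C_iA_{ij},\qquad A=\begin{pmatrix}0&0&\frac83&12\\[2pt]0&0&\frac{44}3&0\\[2pt]0&\frac83&\frac{24n_f-85}{9}&5\\[2pt]\frac83&0&\frac{41}9&-9\end{pmatrix},\qquad \dot C_5=\frac{n_f-3}{3}\,aC_5 . \tag{2.5}$$

We need the left eigenvectors, $eA=\kappa e$. Columns 1, 2 and 4 give

$$e(\kappa)=\Big(\frac8{3\kappa},\ \frac{8y}{3\kappa},\ y,\ 1\Big),\qquad y=\frac{\kappa^2+9\kappa-32}{5\kappa}. \tag{2.6}$$

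Column 3 then gives the eigenvalue equation

$$P(\kappa)\equiv\big[9\kappa^2+(85-24n_f)\kappa-352\big](\kappa^2+9\kappa-32)-5\kappa(41\kappa+64)=0. \tag{2.7}$$

For $n_f=5$ we have $P=9\kappa^4+46\kappa^3-1160\kappa^2-2368\kappa+11264$. Its roots $\kappa_1>\dots>\kappa_4$ are listed in Table 1 below. With $\lambda_k=\kappa_k/(8\beta_0)$, the solution of Eq. (2.5) is

$$C_i=E\sum_{k=1}^4N_k\,e_i(\kappa_k)\,x^{-\lambda_k}+O(Ex^{1-\lambda_1}),\qquad C_5=O(Ex^{-8/23}). \tag{2.8}$$

The error term contains the higher-loop mixing. The constants $N_k$ do not depend on the process. Here and below, $C_i$ refers to $i\le4$.

### 2.4 Explicit expression for $\Gamma_{H\bar bb}$

We couple the quarks to a source through $-S\,\bar bb$, where $S$ has dimension one and runs like $\overline m_b$. After integration by parts and use of the equations of motion, the additional operators that matter are

$$\Delta\mathcal L_S=-h\,(\Box S)\,\bar bb+w\,gS\,\bar b\,\sigma^{\mu\nu}G_{\mu\nu}b+\tfrac12z\,(\Box S)^2. \tag{2.9}$$

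Other operators with two sources, such as $S^2G^2$, contribute to $\Pi$ only through scaleless vacuum averages. The term with $z$ is polynomial in $Q^2$ and does not affect the width.

**The scalar vertex.** Consider one insertion of $\mathcal O_{1,\dots,4}$ at one loop. The contraction with a closed quark loop has a vanishing trace. In the exchange contraction only the left-right part of the operators can reproduce the chirality flip. This part has the coefficient $2(C_1-C_2)$ for colour-singlet currents and $2(C_3-C_4)$ for colour-octet currents. We use the Fierz identity

$$(\bar\psi_{1L}\gamma^\mu\psi_{2L})(\bar\psi_{3R}\gamma_\mu\psi_{4R})=-2(\bar\psi_{1L}\psi_{4R})(\bar\psi_{3R}\psi_{2L})$$

and $T^aT^a=4/3$. The exchange contraction then equals the closed-loop contraction of $G_S(\bar bb)^2$, with

$$G_S=-\frac{\sigma_S}{3},\qquad \sigma_S=C_1-C_2+\tfrac43(C_3-C_4).$$

The Born vertex is therefore multiplied by

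$$1+hQ^2+2G_S\Pi_0,\qquad \Pi_0=\frac{3}{8\pi^2}Q^2\ln\frac{Q^2}{\mu^2}.$$

The operator $(\Box S)\bar bb$ is RG invariant, as $S\bar bb$ is. Independence of $\mu$ thus requires

$$\dot h=-\frac{\sigma_S}{4\pi^2}+O(aC_i,\ aC_5,\ a^2w). \tag{2.10}$$

The same mixing is known from the running of Yukawa couplings in effective field theory [17].

The error terms in Eq. (2.10) are obtained as follows. The operator $\mathcal O_5$ needs three gluons attached to the quark line, which gives $g^{-1}g^3\sim a$. A term of order $aw$ is absent. In the one-loop diagrams the gluon from the dipole vertex ends on one external quark, so the integral depends only on that quark's momentum and vanishes on shell.

The dipole operator has anomalous dimension $\frac{28}{3}\frac{\alpha_s}{4\pi}$ [18]. Hence $\dot w=\frac76aw+O(C_i,C_5)$. The homogeneous solution is $Ex^{-14/23}$, so $w=O(Ex^{-1-\lambda_1})$. All error terms in Eq. (2.10) are therefore $O(Ex^{1-\lambda_1})$.

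**The vector vertex.** For a non-singlet vector current only the exchange contraction of the left-left and right-right parts contributes. These parts keep their form under the Fierz transformation, and act as $G_VJ_\mu J^\mu$ with

$$G_V=\frac{\sigma_V}{6},\qquad \sigma_V=C_1+C_2+\tfrac43(C_3+C_4).$$

Let $h_V$ be the counterpart of $h$. The vertex factor is $1+h_VQ^2-\frac{G_V}{2\pi^2}Q^2\ln(Q^2/\mu^2)$. Chirality excludes a dipole operator, and

$$\dot h_V=-\frac{\sigma_V}{12\pi^2}+O(aC_i,\ aC_5). \tag{2.11}$$

**A check.** Equations (2.10) and (2.11) can be tested against Eq. (2.3). A gluon of large mass $m_g$ generates $C_3=-2\pi^2a/m_g^2$. Integrating Eq. (2.10) from $m_g^2$ down to $s$ gives the correction

$$-2hs=\tfrac43\,a\,\frac{s}{m_g^2}\ln\frac{m_g^2}{s}$$

to $R_S$. Equation (2.11) gives the same expression with $\frac49$ in place of $\frac43$.

If $a\,r(m_g)$ is the correction due to a massive gluon, the one-chain Borel transform is [19]

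$$-\frac{\sin\pi u}{\pi\beta_0}\,e^{5u/3}\int\frac{dm_g^2}{m_g^2}\Big(\frac s{m_g^2}\Big)^u r(m_g).$$

The logarithms above produce simple poles at $u=-1$ with residues $\frac43e^{-5/3}/\beta_0$ and $\frac49e^{-5/3}/\beta_0$. Both agree with Eq. (2.3) in sign and size.

**The solution.** We have $d(Ex^{-q})/d\ln\mu^2=-qx\cdot Ex^{-q}\,[1+O(x)]$. A term of $\sigma_{S,V}$ proportional to $Ex^{-\lambda}$ therefore produces

$$h=\frac{\sigma_S}{4\pi^2(1+\lambda)\,x},\qquad h_V=\frac{\sigma_V}{12\pi^2(1+\lambda)\,x}. \tag{2.12}$$

The homogeneous solutions are of order $E$.

At $\mu^2=s$, the direct insertions of $\mathcal O_i$, $\mathcal O_5$ and the dipole into $R_S$ are of order $sC_i$, $saC_5$ and $saw$. All of them are $O(sEx^{-\lambda_1})$. The operator with coefficient $h$ multiplies each of the two vertices by $1-hs$. Thus

$$\Delta R_S=-2hs+O(sEx^{-\lambda_1}),\qquad \Delta R_V=-2h_Vs+O(sEx^{-\lambda_1}). \tag{2.13}$$

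On the eigenvector (2.6), the two combinations factorize:

$$\sigma_S(\kappa)=\tfrac43(y-1)\Big(1-\frac2\kappa\Big)=\frac{4(\kappa+8)(\kappa-4)(\kappa-2)}{15\kappa^2},$$

$$\sigma_V(\kappa)=\tfrac43(y+1)\Big(1+\frac2\kappa\Big)=\frac{4(\kappa+16)(\kappa+2)(\kappa-2)}{15\kappa^2}.$$

Since $P(4)=-1920(n_f+1)<0$, we have $\kappa_1>4$ for every $n_f\ge0$. So **the scalar current always couples to the leading eigenvector**.

Applying Eq. (2.4) to Eq. (2.13), we obtain the main result for $n_f=5$:

$$\boxed{\begin{aligned}r_n&=(-\beta_0)^n\Big[\sum_{k=1}^3K_k\,\Gamma(n+p_k)+O\big(\Gamma(n+p_1-1)\big)\Big],\\ r_n^V&=(-\beta_0)^n\Big[\sum_{k=1}^3\frac{K_k}{\varrho(\kappa_k)}\,\Gamma(n+p_k)+O\big(\Gamma(n+p_1-1)\big)\Big].\end{aligned}} \tag{2.14}$$

Here

$$p_k=1+\lambda_k-\delta,\qquad K_k=-\frac{N_k\,\sigma_S(\kappa_k)}{2\pi^2(1+\lambda_k)},\qquad \varrho(\kappa)=\frac{3\sigma_S}{\sigma_V}=\frac{3(\kappa+8)(\kappa-4)}{(\kappa+16)(\kappa+2)}. \tag{2.15}$$

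The exponents of $r_n^V$ are those of Ref. [14]. The three leading terms of the Higgs series involve **no new unknown constant**.

### 2.5 The normalization at large $\beta_0$

The RG does not fix the constants $N_k$, but they can be expanded in $1/\beta_0$. We substitute $n_f=\frac{33}2-6\beta_0$ and let $\beta_0\to\infty$ at fixed $x$. The coefficients $C_i$ start at order $1/\beta_0^2$.

At this order, diagrams that can be cut on a single gluon line give only $\mathcal O_3$. The other operators come from the ladder and crossed boxes with two chains, the mechanism of Refs. [11–13]. We evaluate these boxes in our basis.

Split $\gamma^\mu\gamma^\rho k_\rho\gamma^\nu$ into parts symmetric and antisymmetric in $\mu\nu$. In the sum of the two boxes, the symmetric part comes with a colour commutator and again gives $\mathcal O_3$. The antisymmetric part is transverse to $k$ and comes with an anticommutator. Its square, averaged over angles, is $\frac32k^2\,\gamma^\rho\gamma_5\otimes\gamma_\rho\gamma_5$. With

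$$\{T^a,T^b\}\otimes\{T^a,T^b\}=\tfrac89\,1\otimes1+\tfrac53\,T^a\otimes T^a,$$

the region of large loop momentum gives

$$\frac38\,I\,\Big(\frac89\,\mathcal O_2+\frac53\,\mathcal O_4\Big),\qquad I=\int_{\mu^2}^\infty\frac{dk^2}{k^4}\,\frac{\pi^2a^2}{\big[1+\beta_0a\,(\ln(k^2/\mu^2)-5/3)\big]^2}. \tag{2.16}$$

Replacing one gluon by $\mathcal O_1$ in the same calculation reproduces $A_{14}=12$, which checks the sign and the prefactor.

The coefficient of $a^n$ in $I$ behaves as $\pi^2\mu^{-2}e^{-5/3}(-\beta_0)^{n-2}(n-1)!$. By Eq. (2.4), $\Delta I=\pi^2e^{-5/3}E/\beta_0^2$ at this order. Also, Eq. (2.5) reduces to $\dot C_3=2xC_3$, so the total $C_3$ is suppressed by $x^2$. Hence

$$(C_1,C_2,C_3,C_4)=\big(0,\tfrac13,0,\tfrac58\big)\,\Delta I. \tag{2.17}$$

In the same limit $\kappa_2\to0$, with eigenvector $(0,1,0,0)$. The roots $\kappa_{1,3}$ tend to $\kappa_\pm=(-9\pm\sqrt{209})/2$, with eigenvectors $(8/(3\kappa_\pm),0,0,1)$. The components of Eq. (2.17) along these three vectors are $\frac13\Delta I$ and $\pm\frac58\kappa_\pm\Delta I/\sqrt{209}$. Since $\lambda_{1,2,3}\to0$, Eqs. (2.12) and (2.13) give

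$$K_{1,3}\simeq\frac5{24}\Big(1\mp\frac{13}{\sqrt{209}}\Big)\frac{e^{-5/3}}{\beta_0^2},\qquad K_2\simeq\frac16\,\frac{e^{-5/3}}{\beta_0^2}. \tag{2.18}$$

All three constants are non-zero. Their sum fixes the large-$n$ behaviour of the second-highest power of $\beta_0$ in $r_n$:

$$r_n\Big|_{\beta_0^{n-2}}\simeq\frac7{12}\,e^{-5/3}\,(-\beta_0)^{n-2}\,n!\,. \tag{2.19}$$

We have not proved that $K_1\neq0$ at $n_f=5$. Equation (2.18) shows only that $K_1$ does not vanish identically in $n_f$. By Eq. (2.14), it vanishes only if the leading term of Ref. [14] for $e^+e^-$ annihilation also does. The limits quoted below assume $K_1\ne0$.

### 2.6 The comparison with the large-$\beta_0$ approximation

| $k$ | $\kappa_k$ | $\lambda_k$ | $p_k$ | $\varrho(\kappa_k)$ |
|---|---|---|---|---|
| 1 | 9.6610 | 0.6301 | 0.972 | 1.002 |
| 2 | 2.3749 | 0.1549 | 0.497 | −0.629 |
| 3 | −4.2195 | −0.2752 | 0.067 | 3.565 |
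| 4 | −12.9275 | −0.8431 | −0.501 | −7.453 |

**Table 1.** The parameters of Eq. (2.14) for $n_f=5$. The fourth term is smaller than the error term. The values of $\lambda_k$ agree with Ref. [14].

From these numbers we draw the following conclusions.

1. The Borel transform of the width has a branch point $(1+u)^{-1.972}$, where the large-$\beta_0$ approximation has a simple pole. Correcting that pole only for two-loop running would give the power $1-\delta=0.342$.

2. The ratio of the Higgs and non-singlet $e^+e^-$ coefficients has the limit
$$\frac{r_n}{r_n^V}=1.002+O(n^{-0.475}), \tag{2.20}$$
whereas Eq. (2.3) gives 3. For $n_f=3$ and $4$ the limits are $0.622$ and $0.815$, so the closeness to unity is special to five flavours.

3. The term (2.19) is $-7n/(16\beta_0)$ times the large-$\beta_0$ term (2.3). It has the opposite sign, and for $n_f=5$ this asymptotic ratio is of order one already at $n=5$.

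4. The exponents $p_k$ are close together, so the asymptotic regime is reached slowly. Equation (2.14) constrains models of the Borel transform, but it does not predict $r_5$.

## 3. The $\pi^2$ terms and the ratios of widths

### 3.1 The Euclidean coefficients

In the Euclidean region the contact term in Eq. (2.9) contributes as well:

$$\Delta\Pi=2hQ^2\,\Pi+\overline m_b^2\,zQ^4+\dots$$

The logarithm in $\Pi_0$ must be compensated by the running of $z$. This requires

$$\frac{d(\overline m_b^2z)}{d\ln\mu^2}=\frac{3}{4\pi^2}\,\overline m_b^2\,h\,[1+O(x)].$$

Since $\overline m_b^2\propto x^\nu$, a term $h\propto Ex^{-1-\lambda}$ gives

$$z=-\frac{3h}{4\pi^2(2+\lambda-\nu)\,x}.$$

The homogeneous solution, $z\propto Ex^{-\nu}$, is subleading. The coefficient $z$ is larger than $h$ by a factor $1/x$, so it dominates Eq. (2.2):

$$\Delta D_S\simeq\frac{8\pi^2}{3}\,zQ^2=-\frac{2hQ^2}{(2+\lambda-\nu)\,x}. \tag{3.1}$$

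The function $D_S$ also has a singularity at $u=+1$ [5, 6]. It comes from a $Q$-independent ambiguity of $\Pi$, which has no imaginary part. Dimensional analysis and RG invariance make this ambiguity proportional to $\hat m_b^2\Lambda^2$, where $\hat m_b$ is the invariant mass. In $D_S$ it is of order $e^{-1/(\beta_0a)}a^{-\nu-\delta}$, with $\nu+\delta=1.701$. Altogether,

$$d_n=(-\beta_0)^n\,\frac{K_1}{2+\lambda_1-\nu}\,\Gamma(n+1.972)+O\big(\beta_0^n\,\Gamma(n+1.701)\big). \tag{3.2}$$

The Euclidean Borel transform thus behaves as $(1+u)^{-2.972}$. Dividing Eq. (2.14) by Eq. (3.2), the unknown constant drops out:

$$\boxed{\ \frac{r_n}{d_n}=\frac{2+\lambda_1-\nu}{n}\,\big[1+O(n^{-0.27})\big],\qquad 2+\lambda_1-\nu=1.587.\ } \tag{3.3}$$

A suppression by one power of $n$ is known in the vector channel [14] and at large $\beta_0$ [5]. In the latter case $h\propto E$ and $\nu\to0$, so one puts $\lambda=-1$ and Eq. (3.1) gives $1/n$. This agrees with the factor $\sin(\pi u)/(\pi u)$ that relates the two Borel transforms in that limit.

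### 3.2 The comparison of the truncated and resummed approximants

Equation (3.3) shows that the cancellation observed in Ref. [4] **becomes complete at large orders**, since $(r_n-d_n)/d_n\to-1$.

Let $R_N$ be the series (2.1) truncated at order $N$. Let $R_N^{\rm res}$ be obtained by truncating Eq. (2.2) at the same order and continuing it exactly, which resums the $\pi^2$ terms as in Refs. [4, 5, 20]. The $\pi^2$ term of order $N+1$ involves only $d_k$ with $k<N$, so $R_N^{\rm res}$ contains it in full. Hence

$$R_S-R_N=r_{N+1}\,a^{N+1}+\dots,\qquad R_S-R_N^{\rm res}=d_{N+1}\,a^{N+1}+\dots \tag{3.4}$$

This has two consequences.

1. For large $N$, the resummation **increases** the first omitted coefficient by a factor $N/1.587$.

2. The leading coefficient of $R_N^{\rm res}-R_N$ exceeds the first omitted coefficient of the width by the same factor in modulus. At this order, the spread between the two prescriptions overestimates the truncation error of $R_N$. For $N=3$ the actual factor is $(r_4-d_4)/r_4=5.3$.

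These statements concern the coefficients of $a^{N+1}$. At fixed $a$, the higher terms in Eq. (3.4) matter once $\pi\beta_0aN$ is of order one.

### 3.3 The ratio to the gluonic channel

Let $R_G=1+\sum r_n^Ga^n$ be the normalized spectral function of the RG-invariant operator $(\beta(a)/a)G^2$. In the heavy-top limit it gives $\Gamma(H\to gg)$, up to a top-quark Wilson coefficient whose series we do not analyze. We now bound the growth of $r_n^G$ for $n_f=5$.

We introduce an RG-invariant source $\phi$ through the local shift $1/a\to1/a+\beta_0\phi+\dots$. The Born vertex is then $\frac x4\phi G^2$. A constant $\phi$ multiplies $E$ by $e^\phi$. The operators $\phi\,\mathcal O_i$ and $\phi\,\mathcal O_5$ therefore have coefficients of order $C_i$ and $C_5$. The remaining operators with one source are

$$\tfrac x4\,h_G\,(\Box\phi)\,G^2,\qquad t\,g\,\partial_\mu\phi\;\bar\psi\gamma_\nu G^{\mu\nu}\psi .$$

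The first has no anomalous dimension. The second is related by the equations of motion to the divergence of the quark energy-momentum tensor. Its homogeneous solution follows from the singlet spin-two anomalous dimension [21] and is $t\propto Ex^{-62/69}$.

We count powers of $g$ in the on-shell amplitudes $\phi\to gg$ and $\phi\to q\bar qg$. Two types of diagram are scaleless and can be dropped:

- those with a loop that carries only the momentum of one external gluon;
- those with a tadpole.

This removes the order-$g^2$ amplitudes for $\phi\to gg$ from $\phi\,\mathcal O_i$ and from the operator with coefficient $t$. It also removes the one-loop amplitudes for $\phi\to gg$ from $\phi\,\mathcal O_5$, and for $\phi\to q\bar qg$ from $\phi\,\mathcal O_i$. What remains is

$$\dot t=-\tfrac{62}{69}\,xt+O(C_5,\ xC_i,\ x^2t),\qquad \dot h_G=O(C_5,\ xC_i,\ xt).$$

By Eq. (2.8), both $t$ and $h_G$ are $O(Ex^{-31/23})$.

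The direct contributions to $\Delta R_G/s$ are of order:

- $h_G$, from the two-gluon cut;
- $t$, from the $q\bar qg$ cut;
- $C_5/x$, from the three-gluon cut;
- $C_i$, from the four-quark cut.

Insertions of $\mathcal O_i$ and $\mathcal O_5$ without a source are smaller. Therefore $\Delta R_G=O(sEx^{-31/23})$, and

$$r_n^G=O\big(\beta_0^n\,\Gamma(n+0.690)\big). \tag{3.5}$$

The operation $\Delta$ obeys the Leibniz rule, so $\Delta\ln(R_S/R_G)=\Delta R_S/R_S-\Delta R_G/R_G$. Since $0.690<p_1$, the series for $R_S/R_G$ has **the same leading asymptotic term** as $R_S$.

**Conclusions.**

Under assumptions (A) and (B), we have determined the first UV renormalon of $\Gamma_{H\bar bb}$ in full QCD. Equation (2.14) gives its three leading terms and fixes their normalizations relative to $e^+e^-$ annihilation. Both the exponent and the relative normalization differ substantially from their large-$\beta_0$ values.

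For the questions raised by Kataev and Kim, this gives two asymptotic answers. The $\pi^2$ terms cancel the Euclidean coefficients up to a fraction $1.587/n$. The leading divergence that remains does not cancel in the ratio to the gluonic correlator.

The numerical $\alpha_s^4$ prediction for the width is unchanged. The absolute normalization at $n_f=5$ remains unknown, as it does for $e^+e^-$ annihilation, and the $1/n$ corrections require the two-loop mixing of the operators.
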